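# INTRINSIC ULTRACONTRACTIVITY OF NONSYMMETRIC DIFFUSIONS BEYOND THE KATO CLASS: THE SHARP EXPONENTS

Claude

*Autonomous unpublished manuscript*

Kim and Song proved intrinsic ultracontractivity for diffusions with $C^1$ coefficients and Kato class drifts and potentials in three families of bounded domains in $\mathbf R^d$, $d\ge3$: twisted Hölder domains of order $\alpha\in(1/3,1]$, uniformly Hölder domains of order $\alpha\in(0,2)$, and domains lying locally above a graph. We find the exact integrability that is needed in each family. Let $p_*$ be $\frac16(1+\frac{d-1}{\alpha})$, $\frac d2$ and $\frac{d-1}4$, respectively, and let $p=\max\{p_*,1\}$. Intrinsic ultracontractivity holds for all nonnegative potentials in $L^p$, all divergence-free drifts in $L^{2p}$ and all drifts in $L^d$, with a measurable nonsymmetric diffusion matrix. If $p_*\le1$, the potential may be any finite measure that charges no polar set. The theorem contains that of Kim and Song. Examples show that the exponent for potentials cannot be lowered, and neither can the exponent for divergence-free drifts when $p_*>1$.

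**1. Introduction.** This paper asks how singular the drift and the potential of a diffusion can be before its semigroup in a bounded domain $D\subset\mathbf R^d$, $d\ge3$, ceases to be intrinsically ultracontractive. This property says that, at each positive time, the transition density is comparable to $\phi(x)\psi(y)$, where $\phi$ and $\psi$ are the principal eigenfunctions of the generator and its adjoint.

The notion is due to Davies and Simon [10]. It was established in rough domains by Bañuelos [4], Davis [11], and Bass and Burdzy [5]. Kim and Song [14] proved it for the nonsymmetric operator $L+\mu\cdot\nabla-\nu$, where $L$ has $C^1$ coefficients and the measures $\mu$ and $\nu\ge0$ lie in the Kato classes $\mathbf K_{d,1}$ and $\mathbf K_{d,2}$. Their domains are of three types, to each of which we attach an exponent:

(a) twisted Hölder domains of order $\alpha\in(1/3,1]$, with $p_*:=\frac16\big(1+\frac{d-1}\alpha\big)$;

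(b) uniformly Hölder domains of order $\alpha\in(0,2)$, with $p_*:=d/2$;

(c) domains lying locally above the graph of a function, with $p_*:=(d-1)/4$.

Later, Aikawa [1] gave a sufficient condition for the Laplacian in a general domain, in terms of the capacitary width of the sublevel sets of the Green function; see also [2]. Lierl and Saloff-Coste [16] treated nonsymmetric forms in inner uniform domains. Cipriani and Grillo [8] had considered certain potentials outside the Kato class for symmetric Schrödinger operators.

On the Lebesgue scale, the Kato conditions require a potential in $L^p$ with $p>d/2$ and a drift in $L^q$ with $q>d$. Our main result, Theorem 5.3, shows that much less is needed. It concerns divergence form operators with a measurable matrix, and it allows the following in addition to Kato class potentials.

- The potential may be any nonnegative function in $L^{p_*\vee1}(D)$.
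- The drift may be the sum of a field in $L^d(D)$ and a divergence-free field in $L^{2(p_*\vee1)}(D)$.
- If $p_*\le1$, the potential may be any finite measure charging no polar set. This covers John domains for $d\le6$, type (c) for $d\le5$, and type (a) in $\mathbf R^3$ for $\alpha\ge2/5$.

Proposition 2.5 shows that all the processes of [14], measure-valued drifts included, belong to our class. Section 6 shows that the exponents are sharp. In particular, *all nonnegative locally bounded potentials in $L^p$ give intrinsic ultracontractivity in all domains of a given type if and only if $p\ge p_*\vee1$.* For Lipschitz domains the threshold is $(d/6)\vee1$. We do not treat divergence-free drifts that are not square integrable, so the optimal exponent for such drifts remains open when $p_*\le1$.

The Harnack inequalities on which [14] rests fail for these operators. We use instead Moser's logarithmic estimate [19], averaged along chains of balls or along vertical columns. As in [1, 5], we then study level sets of supersolutions. At the critical exponent we only know that the principal eigenvalue of the $k$th level set grows faster than $k$, which is not enough for a summability condition like that of [1]. We overcome this by applying the strip decomposition of Cranston and McConnell [9] and Chung [7] to an operator with mass creation.

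Section 2 constructs the semigroups and Section 3 treats supersolutions. Section 4 contains the geometric estimates. The main theorem is proved in Section 5, and the examples are in Section 6.

We write $\rho(x)$ for the distance from $x$ to $\partial D$, Cap for Newtonian capacity, and $u_B$ for the mean of $u$ over a ball $B$. Sobolev functions are taken quasi-continuous, and elements of $H^1_0(D)$ are extended by zero. Inequalities between functions hold almost everywhere. The letters $c,c'$ denote positive constants that may change from line to line.

**2. Semigroups with singular drifts and potentials.** We consider
$$\mathcal Lu=m^{-1}\big(\operatorname{div}(a\nabla u)+b\cdot\nabla u-u\,\nu\big)$$
in $D$, with Dirichlet boundary conditions, under the following standing assumptions.

(A1) The function $m$ and the matrix $a$ are measurable, $\Lambda^{-1}\le m\le\Lambda$, $|a|\le\Lambda$ and $a\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$.

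(A2) $b\in L^2(D;\mathbf R^d)$, and there are $\vartheta<\Lambda^{-1}$ and $c_0\ge0$ such that
$$\int u\,b\cdot\nabla u\le\vartheta\int|\nabla u|^2+c_0\int u^2,\qquad u\in C_c^\infty(D).$$

(A3) $\nu$ is a finite nonnegative measure on $D$ that charges no polar set.

By the Sobolev inequality, (A2) holds for the sum of a field in $L^d(D)$ and a field in $L^2(D)$ that is divergence-free in $D$. Put $\sigma:=\nu+|b|^2dx$.

DEFINITION 2.1. For $p>1$, condition $(K_p)$ holds if $\sigma\le\sigma_0+W\,dx$, where $0\le W\in L^p(D)$ and $\sigma_0(B(x,r))\le cr^{d-2}$ for all $x$ and $r$. Condition $(K_1)$ imposes nothing.

Under $(K_p)$, let $\kappa:=W^pdx$ if $p>1$ and $\kappa:=\sigma$ if $p=1$. The measure $\kappa$ is finite. It vanishes on lines, since lines are polar. By Hölder's inequality,
$$\sigma(B(x,r))\le c\big(r^{d-2}+r^{d-d/p}\kappa(B(x,r))^{1/p}\big).\tag{2.1}$$

Let $(u,v):=\int_Duv\,m\,dx$, $\mathcal H:=H^1(D)\cap L^\infty$ and $\mathcal F:=H^1_0(D)\cap L^\infty$. For $u,v\in\mathcal H$, define
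$$\mathcal E(u,v):=\int a\nabla u\cdot\nabla v-\int v\,b\cdot\nabla u+\int uv\,d\nu,\qquad \mathcal E_s(u,v):=\mathcal E(u,v)-s(u,v).$$
The inequality in (A2) extends to $\mathcal F$ by bounded approximation. Adding $c_0\Lambda m\,dx$ to $\nu$ preserves our hypotheses and only multiplies the semigroup by $e^{-c_0\Lambda t}$. We make this shift, so that
$$\mathcal E(u,u)\ge c\int|\nabla u|^2,\qquad u\in\mathcal F.\tag{2.2}$$
For a Borel set $U\subset D$, let $\mathcal F_U$ consist of the $u\in\mathcal F$ that vanish a.e. off $U$. Put
$$\lambda(U):=\inf\{\mathcal E(u,u):u\in\mathcal F_U,\ (u,u)=1\}.$$

LEMMA 2.2. *Let $s<\lambda(U)$. Suppose that $z\in\mathcal H$ is bounded above by an element of $\mathcal F$, that $z\le0$ off $U$, and that $\mathcal E_s(z,v)\le0$ for all nonnegative $v\in\mathcal F_U$. Then $z\le0$.*

PROOF. We have $z^+\in\mathcal F_U$ and $(\lambda(U)-s)(z^+,z^+)\le\mathcal E_s(z^+,z^+)=\mathcal E_s(z,z^+)\le0$. □

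LEMMA 2.3. *For each Borel set $U\subset D$ there is a semigroup $P^U_t$ of positive operators on $L^2(m\,dx)$, increasing with $U$, such that*
$$P_t^U1\le1,\qquad\|P^U_t\|_{2\to2}\le e^{-\lambda(U)t},\qquad\|P^U_t\|_{2\to\infty}\le ct^{-d/4}.\tag{2.3}$$
*For $s<\lambda(U)$ and bounded $f$, the function $G^U_sf:=\int_0^\infty e^{st}P^U_tf\,dt$ is the unique $u\in\mathcal F_U$ with $\mathcal E_s(u,v)=(f,v)$ for all $v\in\mathcal F_U$.*

PROOF. First let $s<0$. Exhaust $D$ by relatively compact open sets $D_n$, and choose mollifications $b_n$ of $b$ on $D_n$ with $\|b_n-b\|_{L^2(D_n)}\to0$. Applying (A2) to translates shows that it holds for $b_n$ and functions vanishing off $D_n$. The Lax–Milgram theorem solves the problem with drift $b_n$ among the elements of $H^1_0(D)\cap L^2(\nu)$ vanishing off $U\cap D_n$. Testing with the solution and its truncations bounds it in this space, and also by $\|f\|_\infty/|s|$ in $L^\infty$.

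A weak limit solves the required equation for compactly supported $v\in\mathcal F_U$. Any nonnegative $v\in\mathcal F_U$ is the limit of functions $v\wedge\zeta_n^+$ with $\zeta_n\in C_c^\infty(D)$, so the equation holds for all $v$. Uniqueness, positivity and monotonicity in $U$ follow from Lemma 2.2.

We obtain a sub-Markovian pseudo-resolvent with $\|G^U_s\|_{2\to2}\le(\lambda(U)-s)^{-1}$. For $v\in\mathcal F_U$, the function $w=|s|G_s^Uv-v$ satisfies $\mathcal E_s(w,w)=-\mathcal E(v,w)$ and $|w|\le2\|v\|_\infty$. Hence $w\to0$ in $L^2$ as $s\to-\infty$. The Hille–Yosida theorem gives a strongly continuous semigroup on the closure of $\mathcal F_U$, which we extend by zero on the orthogonal complement.

If $f=G_s^Uf_0$ with $f_0\ge0$ bounded, then $u(t)=P^U_tf$ lies in $\mathcal F_U$ and
$$(\partial_tu,v)=-\mathcal E(u,v),\qquad v\in\mathcal F_U.\tag{2.4}$$
For $q\ge2$ we have $\mathcal E(u,u^{q-1})\ge\frac2q\mathcal E(u^{q/2},u^{q/2})$, so $\frac d{dt}\|u\|_q^q\le-c\int|\nabla u^{q/2}|^2$. The usual iteration of Nash's inequality [13] gives the last bound in (2.3). The assertion for $0\le s<\lambda(U)$ follows from (2.3) and the resolvent equation. □

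We omit the superscript when $U=D$, and we write $G:=G_0$. By (2.3), $P_t$ has a kernel $p(t,x,y)$ with respect to $m\,dx$.

LEMMA 2.4. *If $0<\eta\le1/2$ and $s\le\eta\lambda(U)/d$, then $\|G^U_s1\|_\infty\le c(\eta)\lambda(U)^{\eta-1}$.*

PROOF. By (2.3), $P^U_t1\le1\wedge\big(ct^{-d/4}e^{-\lambda(U)t/2}\big)\le ct^{-\eta}e^{-2\eta\lambda(U)t/d}$. Multiply by $e^{st}$ and integrate. □

We now turn to the processes of [14]. Their operator $L$ can be written as $\operatorname{div}(a^0\nabla)+b^0\cdot\nabla$, with $a^0$ symmetric, $C^1$ and uniformly elliptic, and $b^0$ continuous. A measure $\mu$ is in $\mathbf K_{d,j}$ if
$$\lim_{r\to0}\ \sup_x\int_{B(x,r)}|x-y|^{j-d}|\mu|(dy)=0.$$
We use two known facts about the diffusion $X$ with drift $\mu\in\mathbf K_{d,1}$. It is the weak limit of the diffusions with mollified drifts $\mu_n$ [6]. Its killed process $X^D$ has a jointly continuous density with a Gaussian upper bound (see [15], Section 2). The process $Y^D$ of [14] is $X^D$ killed by the additive functional with Revuz measure $\nu\in\mathbf K_{d,2}$.

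The next proof absorbs the drift into a weight and an antisymmetric matrix. Related devices appear in [3, 18].

PROPOSITION 2.5. *The semigroup of $Y^D$ is that of an operator $\mathcal L$ satisfying* (A1)–(A3), *with continuous $m$, bounded $b$ and potential $m\nu$. This operator satisfies $(K_p)$ for every $p$.*

PROOF. Only the coefficients near $\overline D$ matter, so we may assume that $\mu$ has compact support and that $\nabla a^0$ and $b^0$ are bounded. For a symmetric positive definite matrix $M$, let $\Gamma_M$ be the fundamental solution of $\operatorname{div}(M\nabla)$, cut off smoothly at distance $r_1$. Thus $\operatorname{div}(M\nabla\Gamma_M)=\delta_0+k_M$ with $k_M$ smooth. For a vector measure $\xi$, put $u=\Gamma_M*\xi$ and
$$\Psi_M\xi:=\operatorname{div}u,\qquad(F_M\xi)_{ij}:=(M\nabla u_j)_i-(M\nabla u_i)_j.$$
With $(\operatorname{div}F)_j=\sum_i\partial_iF_{ij}$, we have $\xi+k_M*\xi=M\nabla\Psi_M\xi+\operatorname{div}F_M\xi$.

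Define $\Psi\xi(x)$ and $F\xi(x)$ by taking $M=a^0(x)$. For Hölder continuous $\xi$, the chain rule gives
$$\xi=a^0\nabla\Psi\xi+\operatorname{div}F\xi+R\xi,$$
where $R$ collects $k_M$ and the derivatives in $M$. The kernels of $\Psi$, $F$ and $R$ are continuous off the diagonal, vanish for $|x-y|>r_1$, and are $O(|x-y|^{1-d})$. For $\Psi$ the implied constant is independent of $r_1$.

The Kato condition holds uniformly for the $\mu_n$ and $\mu_\infty:=\mu$. So for small $r_1$, each map $f\mapsto\Psi(f\mu_n)$ has norm at most $1/3$ on bounded continuous functions. Let $m_n$ solve $m_n=1+\Psi(m_n\mu_n)$. Then $1/2\le m_n\le3/2$. For finite $n$, the function $m_n$ is Hölder continuous. Since $F$ is antisymmetric,
$$m_n(Lu+\mu_n\cdot\nabla u)=\operatorname{div}(a_n\nabla u)+b_n\cdot\nabla u,$$
where
$$a_n:=m_na^0+F(m_n\mu_n),\qquad b_n:=m_nb^0+R(m_n\mu_n).$$
The parts of the integrals near the diagonal are uniformly small, and $\mu_n\to\mu$ weakly. Hence $m_n,a_n,b_n$ converge uniformly to $m:=m_\infty$, $a:=a_\infty$, $b:=b_\infty$. The corresponding resolvents therefore converge in $L^2$ on each open subset of $D$.

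On path space, the exit time from $D$ is lower semicontinuous, and the exit time from a compact set $\overline{D'}\subset D$ is upper semicontinuous. Thus the resolvent of $X^D$ lies between the resolvents of $m^{-1}(\operatorname{div}(a\nabla)+b\cdot\nabla)$ in $D'$ and in $D$. Letting $D'\uparrow D$ identifies it with the latter.

Finally, let $r_\beta$ be the resolvent density of $X^D$, with $\beta$ large, and let $u$ be the $\beta$-resolvent of $Y^D$ applied to a bounded $f\ge0$. The Feynman–Kac formula gives
$$u=\int_Dr_\beta(\cdot,y)\big(f(y)\,dy-u(y)\,\nu(dy)\big).$$
The Kato measure $u\nu$ has finite energy. Mollifying it shows that $u$ is the weak solution in $H^1_0(D)$ for the potential $m\nu$. A measure in $\mathbf K_{d,2}$ charges no polar set and gives mass $O(r^{d-2})$ to balls of radius $r$, so (A3) and $(K_p)$ hold. □

**3. Supersolutions and principal eigenfunctions.** A *supersolution* is a nonzero $g\ge0$ in $\mathcal H$ such that $\mathcal E(g,v)\ge0$ for all nonnegative $v\in\mathcal F$. Examples are $1$ and $Gf$, for bounded nonzero $f\ge0$. Lemma 2.2 gives $|s|G_sg\le g$ for $s<0$. Hence $P_tg\le g$, and $P_tg$ decreases in $t$.

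LEMMA 3.1. *Every supersolution $g$ is positive a.e., and $\log g\in H^1_{\rm loc}(D)$. For Lipschitz $\zeta$ with compact support in $D$,*
$$\int\zeta^2|\nabla\log g|^2\le c\int|\nabla\zeta|^2+c\int\zeta^2d\sigma.\tag{3.1}$$

PROOF. For $0\le u\in\mathcal H$ and $\varepsilon>0$, Young's inequality gives
$$\mathcal E\Big(u,\frac{\zeta^2}{u+\varepsilon}\Big)\le-c'\int\zeta^2|\nabla\log(u+\varepsilon)|^2+c\int|\nabla\zeta|^2+c\int\zeta^2d\sigma.\tag{3.2}$$
For $u=g$ the left side is nonnegative. On some set of positive measure, $\log(g+\varepsilon)$ is bounded below uniformly in $\varepsilon$. Apply the Poincaré inequality on smooth connected subdomains and let $\varepsilon\to0$. □

Fix a ball $B_0$ with $\overline{B_0}\subset D$. We call $g$ *normalized* if $\int_{B_0}\log g\,dx=0$. By (3.1) and the Poincaré inequality,
$$\int_{D'}|\log g|\le c(D')\qquad\text{for normalized }g\text{ and }D'\Subset D.\tag{3.3}$$

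The operator $G$ is compact, because it maps $L^2$ boundedly into $H^1_0(D)$. It is irreducible by Lemma 3.1. By the theorems of de Pagter [12] and Krein–Rutman, there are $\lambda_0>0$ and a.e. positive $\phi,\psi\in L^2$ with
$$P_t\phi=e^{-\lambda_0t}\phi,\qquad P_t^*\psi=e^{-\lambda_0t}\psi,\qquad(\phi,\psi)=1.$$
By (2.3), $\phi$ is bounded. So $\phi=\lambda_0G\phi$ is a supersolution.

LEMMA 3.2. *If $f\ge0$ is bounded and nonzero, then $P_tf>0$ a.e. for every $t>0$.*

PROOF. Let $u(t)=P_tf$. Apply (2.4) and (3.2) with initial data $nG_{-n}f$, and let $n\to\infty$. This gives
$$\int_0^T\!\!\int\zeta^2|\nabla\log(u+\varepsilon)|^2\le c\log(1/\varepsilon),\qquad0<\varepsilon<1/2.$$
Thus $\log(u+\varepsilon)/\log\varepsilon$ converges boundedly to $1_{\{u=0\}}$, while its spatial gradient tends to zero locally in $L^2$. For a.e. $\tau$, therefore, $u(\tau)$ is either zero or positive a.e. It is not zero, since $(u(\tau),\psi)>0$.

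Choose such a $\tau<t$. The kernel $p(t-\tau,x,\cdot)$ is nonzero for a.e. $x$, because $P_{t-\tau}\phi>0$. Hence $u(t)=P_{t-\tau}u(\tau)>0$. □

**4. Eigenvalues of level sets in rough domains.** We first specify the three types of domains.

DEFINITION 4.1. (a) $D$ is a *twisted Hölder domain of order $\alpha$* if there are $z_0\in D$, a continuous $\delta:D\to(0,\infty)$ and constants $c_i>0$ with the following properties.

1. $\delta\le c_1\rho^\alpha$.
2. Each $x\in D$ is joined to $z_0$ by a rectifiable arc in $D$ along which $\delta(y)\ge c_2(l(x,y)+\delta(x))$. Here $l$ denotes arc length.
3. With $F(r):=\{y\in D:\delta(y)\le r\}$, we have $\operatorname{Cap}(B(x,c_3r)\setminus F(r))\ge c_4r^{d-2}$ for $x\in F(r)$ and $r\le c_5$.

(b) $D$ is a *uniformly Hölder domain of order $\alpha$* if the quasi-hyperbolic distance to some $z_0\in D$ satisfies $k_D(x,z_0)\le c\rho(x)^{-\alpha}$, and $\operatorname{Cap}(B(Q,r)\setminus D)\ge c'r^{d-2}$ for $Q\in\partial D$ and $r>0$.

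(c) $D$ *lies locally above a graph* if each boundary point belongs to an open cylinder $Z=Z'\times(h_1,h_2)$, in some orthonormal coordinates, such that $D\cap Z=\{(\tilde x,x_d)\in Z:x_d>f(\tilde x)\}$ for a function $f$ with $\sup f<h_2$.

In (c), the domain coincides with the region above the graph inside each chart. This is the sense in which the condition is used in Section 4 of [14].

In Sections 4 and 5 we assume that $D$ is of one of these types, with $\alpha$ in the range given in Section 1. We put $p:=p_*\vee1$ and assume $(K_p)$. We fix two normalized supersolutions $g,h$ and set
$$\ell:=|\log g|+|\log h|.$$
*No constant will depend on $g$ or $h$.* The bounds (3.1) and (3.3) hold for $\ell$.

Let $B$ be a ball of radius $s$ with $2B\subset D$, and let $B'\subset B$ be a ball of radius at least $s/8$. By (2.1), (3.1) and the Poincaré inequality,
$$|\ell_{B'}-\ell_B|\le c\big(1+s^{1-d/2p}\kappa(2B)^{1/2p}\big).\tag{4.1}$$
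Here and below $d/2p$ means $d/(2p)$. We also use Maz'ya's inequality [17]. If $f\in H^1(\mathbf R^d)$ vanishes q.e. on a subset of $B(x,r)$ of capacity at least $\eta r^{d-2}$, then
$$\int_{B(x,2r)}f^2\le c(\eta)r^2\int_{B(x,2r)}|\nabla f|^2.\tag{4.2}$$
By the ordinary Poincaré inequality, the same holds if $f$ vanishes on a subset of measure at least $\eta r^d$.

LEMMA 4.2. *There are $\beta\in(0,2)$, $c>0$ and, for $x\in\mathbf R^d$ and small $r$, sets $T(x,r)$ with the following properties.*

(1) *Each point belongs to at most $c/r$ of the sets $T(x,r)$, $x\in(r/d)\mathbf Z^d$.*

(2) $\sup_x\kappa(T(x,r))\to0$ *as* $r\to0$.

(3) *Put $K(x,r):=r^{-\beta}+r^{-2}\kappa(T(x,r))^{1/2p}$. If $f\in H^1_0(D)$ vanishes a.e. on $\{\ell\le cK(x,r)\}$, then*
$$\int_{B(x,r)}f^2\le cr^2\int_{B(x,cr)}|\nabla f|^2.\tag{4.3}$$

PROOF. *Type* (b). Take $T=\varnothing$ and $\beta=\alpha$. If $\operatorname{dist}(x,\partial D)<2r$, use the capacity condition and (4.2). Otherwise we may assume that $B(x,2r)\subset D$. Since $p=d/2$, the right side of (4.1) is bounded. A Harnack chain and (3.3) give
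$$\ell_{B(x,r)}\le c\big(1+k_D(x,z_0)+\log(\rho(x)/r)\big)\le cr^{-\alpha}.$$
By Chebyshev's inequality, $f$ vanishes on half of $B(x,r)$, and (4.3) follows.

*Type* (a). Take $T(x,r)=B(x,r^{1-1/d})$, which satisfies (1) and (2). Choose $\beta<2$ larger than both $1/\alpha-1$ and $2-2/d$. Put $C=2(1+c_3)$ and
$$\Omega:=\{y\in D\cap B(x,Cr):\delta(y)>r\}.$$

Fix $y\in\Omega$, and parametrize its arc to $z_0$ by length $t$. Let the arc rest at $z_0$ until $t+r=S:=\delta(z_0)/c_2$. Throughout, $\rho\ge c(t+r)^{1/\alpha}$ on the arc. For $s=2^ir\le S$, put $w_s=\varepsilon_0s^{1/\alpha}$. Here $\varepsilon_0$ is so small that $w_s\le s$ and that $\rho\ge16w_s$ on the piece $s\le t+r\le(2s)\wedge S$.

Join the endpoints of this piece by a sequence $y_1,\dots,y_n$ of its points, with steps at most $w_s$ and with $n$ minimal. Then $n\le3s/w_s$. Nonconsecutive points are more than $w_s$ apart, so the balls $B(y_i,16w_s)$ have bounded overlap. Apply (4.1) in the balls $B(y_i,8w_s)$, noting that $w_{2s}\le8w_s$. By Hölder's inequality, the means of $\ell$ over $B(y_1,w_s)$ and $B(y_n,w_{2s})$ differ by at most
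$$cn+c\,w_s^{1-d/2p}n^{1-1/2p}\kappa(B(y,cs))^{1/2p}\le cs^{1-1/\alpha}+c\,s^{1-3p_*/p}\kappa(B(y,cs))^{1/2p}.$$
We have $s^{1-3p_*/p}\le cs^{-2}$. Sum over $s$, treating separately those $s$ for which $B(y,cs)\subset T(x,r)$, and use (3.3) for the last ball. With $w:=w_r$, this gives
$$\ell_{B(y,w)}\le cK(x,r),\qquad y\in\Omega.$$

Thus $f$ vanishes on half of each ball $B(y,w)$, $y\in\Omega$. Let $N$ be the $w$-neighborhood of $\Omega$. The Poincaré inequality and a covering argument give
$$\int_Nf^2\le cw^2\int_{B(x,cr)}|\nabla f|^2.$$
So $f_1:=f\cdot(1\wedge w^{-1}\operatorname{dist}(\cdot,\Omega))$ has Dirichlet integral over $B(x,Cr)$ at most $c\int_{B(x,cr)}|\nabla f|^2$. It vanishes q.e. on $B(x,Cr)\setminus F(r)$. If $B(x,r)$ meets $F(r)$, the capacity condition and (4.2) give the bound (4.3) for $\int_{B(x,r)}f_1^2$. If not, then $f_1=0$ on $B(x,r)$. Since $f=f_1$ off $N$, (4.3) follows.

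*Type* (c). By compactness there are $r_1>0$ and finitely many vectors with the following property. For each $x$ within distance $r_1$ of $D$, one of these vectors $v$, possibly zero, satisfies
$$(D\cap B(x,r_1))+sv\subset D\quad(0\le s\le1),\qquad B(x+v,r_1)\subset D.$$
Let $T(x,r)=\bigcup_{0\le s\le1}B(x+sv,2r)$. For all other $x$, (4.3) is trivial and we take $T=\varnothing$. Property (1) is clear. Property (2) follows by compactness, since $\kappa$ is finite and vanishes on lines. Take $\beta=3/2$.

Let $\eta$ be a small dimensional constant. If $\operatorname{Cap}(\overline{B(x,2r)}\setminus D)\ge\eta r^{d-2}$, use (4.2). Otherwise choose a compactly supported Lipschitz function $0\le\chi\le1$, equal to $1$ near $\overline{B(x,2r)}\setminus D$, with $\int|\nabla\chi|^2\le c\eta r^{d-2}$. By the Sobolev inequality, $\chi\le1/2$ on three quarters of $B(x,r)$. Multiplying $1-\chi$ by a standard cutoff, we obtain $0\le\zeta\le1$ with compact support in $D\cap B(x,2r)$. It satisfies $\int|\nabla\zeta|^2\le cr^{d-2}$, and $\zeta\ge1/2$ on three quarters of $B(x,r)$.

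The translates $\zeta_s=\zeta(\cdot-sv)$ have compact support in $D$. By (2.1), (3.1) and the Cauchy–Schwarz inequality,
$$\Big|\frac d{ds}\int\zeta_s^2\ell\Big|\le|v|\int\zeta_s^2|\nabla\ell|\le c|v|r^d\big(r^{-1}+r^{-d/2p}\kappa(B(x+sv,2r))^{1/2p}\big).$$
Moreover, $|v|\int_0^1\kappa(B(x+sv,2r))\,ds\le4r\kappa(T(x,r))$ and $(d-1)/2p\le2$. By Jensen's inequality,
$$\int\zeta^2\ell\le\int_{B(x+v,2r)}\ell+cr^dK(x,r).$$
Our choice of $p$ gives $d/2p-1\le3/2$. Applying (4.1) to concentric balls and then using (3.3), we get $\ell_{B(x+v,2r)}\le cr^{-3/2}$. Hence $\int\zeta^2\ell\le cr^dK(x,r)$. So $\ell\le cK(x,r)$ on half of $B(x,r)$, and (4.3) follows. □

PROPOSITION 4.3. (1) $\lambda(\{\ell>k\})/k\to\infty$ *as $k\to\infty$, uniformly in $g$ and $h$.*

(2) *There is $\varepsilon\in(0,1)$ such that the following holds for large $k$. If $\{A_j\}$ is a family of at most $8k$ Borel subsets of $\{\ell>k\}$, and no point lies in more than five of them, then*
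$$\sum_j\lambda(A_j)^{-1}\le ck^{-\varepsilon}.$$

PROOF. (1) Given $M$, take $r=(Mk)^{-1/2}$. Then $\sup_xK(x,r)=o(k)$. Summing (4.3) over $x\in(r/d)\mathbf Z^d$ and using (2.2), we get $\lambda(\{\ell>k\})\ge cMk$ for large $k$, with $c$ independent of $M$.

(2) Choose $\varepsilon$ with $\beta(1+\varepsilon)<2$ and $(1+4p)\varepsilon\le1$, and put $r=k^{-(1+\varepsilon)/2}$. Call a lattice point $x$ bad if $cK(x,r)>k$, where $c$ is the constant of Lemma 4.2. For large $k$, a bad point has $\kappa(T(x,r))\ge c'k^{-2p\varepsilon}$. By Lemma 4.2(1), there are at most $cr^{-1}k^{2p\varepsilon}\le ck$ bad points. The union $E$ of the balls $B(x,r)$ centered at them has $|E|\le ckr^d$.

For $f\in\mathcal F_{A_j}$, use (4.3) off $E$, and the Hölder and Sobolev inequalities on $E$. This gives
$$\lambda(A_j)^{-1}\le c\big(r^2+|A_j\cap E|^{2/d}\big).$$
The sum over $j$ is at most $c(kr^2+k^{1-2/d}|E|^{2/d})\le ckr^2=ck^{-\varepsilon}$. □

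**5. A global Harnack inequality and intrinsic ultracontractivity.** For positive integers $k$, let
$$U_k:=\{g>e^kh\}\subset\{\ell>k\}.$$
The key step is that creating mass at rate $Mk$ in $U_k$ increases $g$ and $h$ by a factor of at most $2^k$, however large $M$ is.

LEMMA 5.1. *For each $M>0$ there is $k_0$ such that, for $k\ge k_0$ and $u\in\{g,h\}$, we have $\lambda(U_k)>Mk$ and*
$$u+Mk\,G^{U_k}_{Mk}u\le2^ku.$$

PROOF. Put $U=U_k$ and $\eta=\varepsilon/8$, with $\varepsilon$ from Proposition 4.3. For large $k$ we have $\lambda(U)\ge k\vee(dMk/\eta)$. So Lemma 2.4 applies to all Borel subsets of $U$ and all $s\le Mk$. For $0\le s\le Mk$, define
$$w_s:=u+sG^U_su,\qquad\gamma_s:=1+sG^U_s1.$$
Both satisfy $\mathcal E_s(\cdot,v)\ge0$ for nonnegative $v\in\mathcal F_U$. By Lemma 2.4, $1\le\gamma_s\le\Gamma:=ck^\eta$, where $c$ may depend on $M$.

We claim that for large $k$,
$$w_s\le2^ku\quad\Longrightarrow\quad G^U_sw_s\le\frac{w_s}{2M}.\tag{5.1}$$
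The resolvent equation gives $w_{s+M}=\sum_{n\ge0}(MG^U_s)^nw_s$ when $s+M\le Mk$. So (5.1) yields $w_{s+M}\le2w_s$. By induction $w_{iM}\le2^iu$ for $0\le i\le k$, which is the lemma.

To prove (5.1), write $w=w_s$ and $\gamma=\gamma_s$. For $j\in\mathbf Z$, put
$$S_j:=U\cap\{e^j\le w/\gamma<e^{j+1}\},\qquad A_j:=U\cap\{e^{j-2}<w/\gamma<e^{j+3}\}.$$
Let $z=G^U_s(\gamma1_{S_j})$, and let $N$ be the essential supremum of $z/\gamma$ on $S_j$. Lemma 2.2, applied in $U\setminus S_j$, shows that
$$z\le N\gamma\quad\text{and}\quad z\le Ne^{-j}w\qquad\text{in }D.\tag{5.2}$$
Consequently $z\le N(e^{-2}\gamma+e^{-j-3}w)$ off $A_j$. Lemma 2.2, now applied in $A_j$, gives
$$z\le G_s^{A_j}\gamma+N(e^{-2}\gamma+e^{-j-3}w).$$
Divide by $\gamma$ and take the supremum over $S_j$. By Lemma 2.4,
$$N\le c\Gamma\lambda(A_j)^{\eta-1}+2e^{-2}N,$$
so $N\le c\Gamma\lambda(A_j)^{\eta-1}$. By (5.2), $G^U_s(w1_{S_j})\le e^{j+1}z\le eNw$. Summing over $j$,
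$$G^U_sw\le c\Gamma\Big(\sum_j\lambda(A_j)^{\eta-1}\Big)w.\tag{5.3}$$

Since $u\le w\le2^ku$, we have $|\log(w/\gamma)-\log u|\le k-3$ for large $k$. On $A_j$, therefore, $\ell>|j|-k$ as well as $\ell>k$. Hence
$$A_j\subset\{\ell>k\vee(|j|/2)\}.$$
Divide the indices into the block $|j|<4k$, for which we set $n=k$, and the blocks $2n\le|j|<4n$ with $n=2k,4k,\dots$. Proposition 4.3(2) applies to each block, at level $n$. By Hölder's inequality, that block contributes at most
$$(8n)^\eta(cn^{-\varepsilon})^{1-\eta}\le cn^{\eta-\varepsilon/2}$$
to the sum in (5.3). Thus $G^U_sw\le ck^{2\eta-\varepsilon/2}w=ck^{-\varepsilon/4}w$, which proves (5.1). □

THEOREM 5.2. *For each $t>0$ there is $c_t$ such that $P_tg\le c_th$ for all normalized supersolutions $g$ and $h$.*

PROOF. Take $M=3/t$, and let $k_0$ be given by Lemma 5.1. Since $P^{U_k}_\tau g\to0$ in $L^2$ as $k\to\infty$,
$$P_\tau g=\big(P_\tau g-P^{U_{k_0}}_\tau g\big)+\sum_{k\ge k_0}\big(P^{U_k}_\tau g-P_\tau^{U_{k+1}}g\big).$$
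All the terms are nonnegative. Integrate over $\tau\in[t,2t]$ and use that $P_\tau g$ decreases in $\tau$. We obtain
$$tP_{2t}g\le e^{2t}z+\sum_{k\ge k_0}e^{-3k}z_k,$$
where
$$z:=G_{-1}g-G_{-1}^{U_{k_0}}g,\qquad z_k:=G^{U_k}_{Mk}g-G^{U_{k+1}}_{Mk}g.$$
Off $U_{k_0}$ we have $z\le g\le e^{k_0}h$. By Lemma 2.2, $z\le e^{k_0}h$ everywhere.

Next, $\mathcal E_{Mk}(z_k,v)=0$ for $v\in\mathcal F_{U_{k+1}}$. Off $U_{k+1}$, Lemma 5.1 gives $Mkz_k\le2^kg\le2^ke^{k+1}h$. Lemmas 2.2 and 5.1 then yield
$$Mkz_k\le2^ke^{k+1}\big(h+MkG^{U_k}_{Mk}h\big)\le4^ke^{k+1}h.$$
Since $4e<e^3$, the series is at most a constant times $h$. □

We can now prove the main result.

THEOREM 5.3. *Let $D$ be a bounded domain of type* (a), (b) *or* (c). *Assume* (A1)–(A3), *and assume $(K_{p_*})$ if $p_*>1$. Then for every $t_0>0$ there is $c$ such that*
$$c^{-1}e^{-\lambda_0t}\phi(x)\psi(y)\le p(t,x,y)\le c\,e^{-\lambda_0t}\phi(x)\psi(y)\tag{5.4}$$
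*for all $t\ge t_0$ and a.e. $(x,y)\in D\times D$.*

PROOF. Fix $t>0$; constants may depend on $t$. Theorem 5.2, applied to $1$ and a multiple of $\phi$, gives $P_t1\le c\phi$.

By (3.3), a normalized supersolution $g$ is bounded below by a fixed constant on half of $B_0$. Hence $(g,\psi)\ge c'$. Let $f\ge0$ be bounded and nonzero. Theorem 5.2, applied to a multiple of $Gf$ and to $h=1$, gives $P_tGf\le c(Gf,\psi)=c\lambda_0^{-1}(f,\psi)$. Therefore
$$I:=\int_t^\infty\|P_\tau f\|_1\,d\tau\le c(f,\psi).$$

Put $N(\tau)=\|P_\tau f\|_\infty$. For $\tau\ge t$ and $\theta>0$, choose $\tau'\in[\tau,\tau+\theta/2]$ with $\|P_{\tau'}f\|_1\le2I/\theta$. By (2.3),
$$N(\tau+\theta)\le c\theta^{-d/4}\|P_{\tau'}f\|_2\le c\theta^{-(d+2)/4}\big(IN(\tau)\big)^{1/2}.$$
With $\tau_i=t(1+2^{-i})$, this reads $N(\tau_i)\le c2^{i(d+2)/4}(IN(\tau_{i+1}))^{1/2}$. Since $N$ is bounded, iteration gives $N(2t)\le cI$. Hence
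$$P_{3t}f\le N(2t)P_t1\le c(f,\psi)\phi.$$
This is the upper bound at each fixed time.

For the lower bound, let $\pi=\phi\psi m\,dx$ and
$$q_t(x,y):=\frac{e^{\lambda_0t}p(t,x,y)}{\phi(x)\psi(y)}.$$
This kernel is doubly stochastic with respect to the probability measure $\pi$, and it is bounded by a constant $C$. The associated operator $Q_t$ is compact on $L^2(\pi)$. The set
$$\mathcal K:=\Big\{f:0\le f\le C,\ \int f\,d\pi=1\Big\}$$
is weakly compact. The function $(f_1,f_2)\mapsto\int f_1Q_tf_2\,d\pi$ is weakly continuous on $\mathcal K\times\mathcal K$, and it is strictly positive by Lemma 3.2. So it has a positive minimum. Taking $f_1=q_t(x,\cdot)$ and $f_2=q_t(\cdot,y)$, we find that $q_{3t}$ is bounded below.

Finally, the Chapman–Kolmogorov equation carries the bounds for $q_{t_0}$ to all later times. □

By Proposition 2.5, Theorem 5.3 contains Theorem 5.9 of [14]. In that case the densities are continuous, so (5.4) holds everywhere.

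The shift of $\nu$ made in Section 2 does not affect the form of (5.4). We undo it for the next statement, which gives the parabolic boundary Harnack principle and the bound on conditional lifetimes.

COROLLARY 5.4. *Under the assumptions of Theorem 5.3, for each $t_0>0$ there is $c$ such that, for $s,t\ge t_0$ and a.e. $v,x,y,z\in D$,*
$$\frac{p(t,x,y)}{p(t,x,z)}\le c\,\frac{p(s,v,y)}{p(s,v,z)},\qquad\frac{p(t,y,x)}{p(t,z,x)}\le c\,\frac{p(s,y,v)}{p(s,z,v)}.$$
*Moreover, there is $c$ such that $\int_0^\infty P_th\,dt\le ch$ for every $h\ge0$ satisfying $P_th\le h$ for all $t$.*

PROOF. The first assertion is immediate from (5.4). By Lemma 2.2 the unshifted semigroup is also sub-Markovian, so $\lambda_0\ge0$. Suppose that $\lambda_0=0$. Then $f=\|\phi\|_\infty-\phi$ is nonzero and satisfies $f\ge P_1f\ge c(f,\psi)\phi$. This is impossible where $\phi$ is close to its supremum. Thus $\lambda_0>0$, and
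$$\int_1^\infty P_th\,dt\le c(h,\psi)\phi\le c'P_1h\le c'h.$$
The integral over $(0,1)$ is at most $h$. □

**6. Sharpness of the exponents.** The examples below use rooms and corridors, as in [10]. Here the obstruction is created by the coefficients.

THEOREM 6.1. *Fix one of the types* (a), (b), (c), *together with its order $\alpha$ in the first two cases, and let $1\le p<p_*$. There are a domain $D$ of this type, a nonnegative $V\in L^p(D)$ and a divergence-free $b\in L^{2p}(D;\mathbf R^d)$, both locally bounded in $D$, with the following property. For each of the operators $\Delta-V$ and $\Delta+b\cdot\nabla$, the upper bound in* (5.4) *fails at every time. If $1\le p<d/6$, then $D$ can be taken Lipschitz.*

PROOF. *The obstruction.* Suppose that $D$ contains a locally finite family of disjoint sets $\Sigma_j$ with the following properties, in coordinates translated according to $j$.

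- $\Sigma_j$ is a component of $D\cap\{-L_j<x_d<0\}$, and $|x_1|\le L_j/16$ on $\Sigma_j$.
- The section $\Sigma_j\cap\{x_d=-L_j/2\}$ cuts off from $D$ an open set $\Omega_j$, and $|\Sigma_j|+|\Omega_j|\to0$.
- $\Omega_j$ contains a cube $R_j$, of side comparable to $r_j$, that meets no $\Sigma_i$.

Put $\theta_j=j/(L_jr_j^2)$ and
$$V=\sum_j\theta_j^21_{\Sigma_j},\qquad b=\sum_j\theta_j1_{\Sigma_j}e_1.$$
The field $b$ is divergence-free in $D$, since it is tangent to the ends of each $\Sigma_j$. We have $V\in L^p$ and $b\in L^{2p}$ provided that
$$\sum_j\theta_j^{2p}|\Sigma_j|<\infty.\tag{6.1}$$

Drop the index $j$, and consider on $\Sigma$ the function
$$u=e^{\theta(L/16-x_1)/2}\big(e^{\theta x_d/4}+e^{-\theta(x_d+L)/4}\big).$$
For either operator, $\mathcal Lu\le-\frac3{16}\theta^2u$. Also $u\ge1$ on both ends of $\Sigma$, and $u\le2e^{-\theta L/16}$ on its middle section. For large $j$, the numbers $\frac3{16}\theta^2$, $\lambda(\Sigma)$ and $\lambda(\Omega)$ are much larger than $\lambda_0$. The comparison argument of Lemma 2.2 gives $\phi\le\|\phi\|_\infty u$ on $\Sigma$. The same argument in $\Omega$, together with Lemma 2.4, gives
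$$\phi\le2\|\phi\|_\infty e^{-\theta L/16}\big(1+\lambda_0G^\Omega_{\lambda_0}1\big)\le c\exp\big(-j/(16r_j^2)\big)\qquad\text{on }\Omega_j.$$
On the other hand, the operator equals $\Delta$ in $R_j$, so
$$\sup_{R_j}P_t1\ge\exp(-ct/r_j^2).\tag{6.2}$$
Thus $P_t1/\phi$ is unbounded for every $t$. This contradicts the upper bound in (5.4).

*The domains.* Start from $Q=(-1,1)^{d-1}\times(0,2)$. Let $\xi_j=(2^{-j},0,\dots,0)\in\mathbf R^{d-1}$ and $w_j\le r_j\le4^{-j}/100$. Attach to $Q$ the corridors and rooms
$$\Sigma_j=\big(\xi_j+(-w_j,w_j)^{d-1}\big)\times(-L_j,0),$$
$$R_j=\big(\xi_j+(-r_j,r_j)^{d-1}\big)\times(-L_j-2r_j,-L_j),$$
together with the two open end faces of each corridor. Choose the parameters as follows, where $N\ge1$ satisfies $N(d-2p)>4p$.

| Type | $w_j$ | $L_j$ | order of $j^{-2p}\theta_j^{2p}\lvert\Sigma_j\rvert$ |
|---|---|---|---|
| (a) | $r_j^{1/\alpha}$ | $16r_j$ | $r_j^{6(p_*-p)}$ |
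| (b) | $r_j^N$ | $16w_j$ | $r_j^{N(d-2p)-4p}$ |
| (c) | $r_j$ | $1$ | $r_j^{4(p_*-p)}$ |

The exponents in the last column are positive, so (6.1) holds if $r_j$ decreases fast enough. It remains to check the types.

In case (c), the part of $D$ over a ball containing all the attachments lies above a graph. Near the other boundary points, $D$ coincides with $Q$.

In cases (a) and (b), for $y\in\partial D$ and $s<1$, the set $B(y,s)\setminus D$ contains a $(d-1)$-dimensional disk of radius $cs$. It therefore has capacity at least $cs^{d-2}$.

In case (b), passing through the $j$th corridor adds at most $cN\log(1/r_j)$ to the quasi-hyperbolic distance, and $\rho\le r_j$ in that corridor and its room. Hence $k_D(x,z_0)\le c\log(2/\rho(x))$, where $z_0$ is the center of $Q$. This suffices for every $\alpha>0$.

In case (a), let $\delta=\rho^\alpha$ on $Q$, and let $\delta=\rho^\alpha\wedge r_j$ on the $j$th corridor and room. This function is continuous, and $F(r)\subset\{\rho\le r\}$ for $r\le1$. So conditions 1 and 3 of Definition 4.1(a) hold. For condition 2, join a point of $Q$ to $z_0$ by a segment. From any other point, go straight to the center of its room or to the axis of its corridor, then up the axis, and then straight to $z_0$, erasing any loop. On the first leg, $\rho(y)\ge c(l(x,y)+\rho(x))$ and $l(x,y)\le cr_j$. On the axis, $\delta=r_j$ and $l(x,y)\le cr_j$. On the last leg, $\rho\ge c(w_j+l')$, where $l'$ is the length traveled in $Q$. These bounds give condition 2.

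For a Lipschitz example, take the cone $D=\{|\tilde x|<x_d/32,\ x_d<1\}$ and $\Sigma_j=D\cap\{r_j<x_d<2r_j\}$, with $R_j\subset\{r_j/2<x_d<r_j\}$. Here $L_j=r_j$, and the terms of (6.1) have order $j^{2p}r_j^{d-6p}$. □

REMARK 6.2. For $p<1$ there is a counterexample in every bounded domain. Take small disjoint balls $B(x_j,2r_j)\subset D$ that accumulate only at $\partial D$. Let $V$ be constant on the shell $r_j<|x-x_j|<r_j+\tau_j$, with integral $\exp(r_j^{-3})$ there, and let $V=0$ off these shells. If the $\tau_j$ are small enough, then $V\in L^p$.

The normalized ground state of $\Delta-V$ satisfies $\int V\phi^2\le\lambda_0$. So the mean of $\phi^2$ over some sphere in the $j$th shell is at most $\lambda_0\exp(-r_j^{-3})$. Since $(\Delta+\lambda_0)\phi\ge0$, we get $\phi\le c\exp(-r_j^{-3}/2)$ on $B(x_j,r_j/2)$. Comparison with (6.2) shows that intrinsic ultracontractivity fails. Together with Theorems 5.3 and 6.1, this proves that $p_*\vee1$ is the exact threshold for potentials.

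REMARK 6.3. For drifts with no condition on the divergence, the exponent $d$ cannot be lowered in Corollary 5.4. Let $q<d$, and choose $\varepsilon>0$ with $q(1+\varepsilon)<d$. On balls $B(x_j,r_j)$ as above, let $b=-\theta_j(x-x_j)/|x-x_j|$ with $\theta_j=r_j^{-1-\varepsilon}$, and let $b=0$ elsewhere. Then $b\in L^q$ if $r_j$ decreases fast enough. The mean exit time from the $j$th ball, starting at its center, is
$$\int_0^{r_j}s^{1-d}\int_0^st^{d-1}e^{\theta_j(s-t)}\,dt\,ds\ge cr_j^2\exp(r_j^{-\varepsilon}/4).$$
So even the unconditioned expected lifetime is unbounded.
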